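\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\IA}{I_{\!\A}}
\newcommand{\JA}{J_{\!\A}}
\newcommand{\IAP}{I_{\!\A|P}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\olex}{\mathrm{olex}}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\actson}{\curvearrowright}
\newcommand{\gend}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of the ZJ Theorem and its variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Allcock's axiomatic form of Glauberman's
ZJ Theorem and of the replacement theorem that verifies its
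hypotheses. The commutator calculation at the heart of the usual
argument is avoided by conjugating an abelian subgroup by an element
and by its inverse, and multiplying the two resulting equations.
\end{abstract}

\maketitle

\noindent
Glauberman's ZJ Theorem \cite{Glauberman} is known for the commutator
calculations in its proof. They are one reason for seeking substitutes
for $ZJ(S)$, such as the Glauberman--Solomon subgroup \cite{GS}; see
Flavell's recent account \cite{Flavell}. Allcock \cite{Allcock}
separated the theorem into two parts: an axiomatic statement about
families of abelian subgroups, and a replacement theorem which shows
that the families of interest satisfy the axioms. (His note
\cite{AllcockNote} treats the classical case alone.) Here we prove
both parts in full, from Sylow theory and elementary facts about
$p$-groups. Groups are finite throughout.

There are two simplifications. The axiomatic theorem is proved by one
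minimal choice, with no ascending chain of normal subgroups and no
fixed points on quotients. The larger saving is in replacement, where
the two equations \eqref{EqPlus} and \eqref{EqMinus} take over from
Glauberman's commutator lemma. That proof uses neither the Hall--Witt
identity nor the three subgroups lemma, and it expands commutators
only in a group of class at most~$2$, where they are bilinear.

\section{Introduction}
\label{SecIntro}

\noindent
The statements and notation of this section come from
\cite[\S1]{Allcock}. Let $\A$ be a set of abelian subgroups of a
$p$-group $S$. Write $\JA$ for the group generated by its members and
$\IA$ for their intersection, taken to be $1$ when $\A$ is empty. For
$P\leq S$, let $\A|P$ consist of the members of $\A$ lying in~$P$.
The meaning of $p$-stability is recalled in
Section~\ref{SecBackground}.

\begin{theorem}[Axiomatic ZJ Theorem]
\label{ThmZJ}
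Let $p$ be any prime and $G$ a group such that
\begin{enumerate}
\item[(a)] $S$ is a Sylow $p$-subgroup of $G$;
\item[(b)] $C_G(O_p(G))\leq O_p(G)$;
\item[(c)] the action of $G$ on each of its normal $p$-subgroups is
  $p$-stable.
\end{enumerate}
Let $\A$ be a set of abelian subgroups of $S$ satisfying two axioms:
\begin{description}
\item[invariance] $N_G(P)$ normalizes $\IAP$ whenever $P\normal S$.
\item[replacement] If $B\normal S$ has class at most $2$ and the set
  \[
  \{A\in\A : B'\leq A,\ B\not\leq A\}
  \]
  is nonempty, then this set has a member normalized by $B$.
\end{description}
Then $\IA\normal G$. If $\IA$ is characteristic in $S$, then it is
characteristic in~$G$.
\end{theorem}

\begin{examples}
\label{EgFamilies}
For an abelian $p$-group $A$ put $\omega_i(A)=|\Omega_i(A)|$ and
$\omega(A)=(\omega_1(A),\omega_2(A),\dots)$. Order integer sequences
lexicographically. For a $p$-group $D$, each of the following families
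consists of the abelian subgroups $A\leq D$ with the property shown.
\begin{center}
\begin{tabular}{ll}
$\A_o(D)$ & $|A|$ is as large as possible\\
$\A_r(D)$ & the rank of $A$ is as large as possible\\
$\A_e(D)$ & $A\in\A_r(D)$ and $A$ is elementary abelian\\
$\A_\lex(D)$ & $\omega(A)$ is as large as possible\\
$\A_\olex(D)$ & $A\in\A_o(D)$, with $\omega(A)$ largest subject to this\\
$\A_{O,E,\zeta}(D)$ & $|A|=p^O$, $\exp(A)\leq p^E$ and
  $\omega(A)\geq\zeta$
\end{tabular}
\end{center}
Here $O,E$ are fixed integers and $\zeta$ is a fixed integer sequence.
The groups $\IA$ and $\JA$ for $\A=\A_o(D)$ are written $I_o(D)$ and
$J_o(D)$, and likewise for the other families.
\end{examples}

\begin{theorem}
\label{ThmFamilies}
If $p$ is odd and $D\normal S$, then all six families in
Examples~\ref{EgFamilies} satisfy the replacement axiom in~$S$, even
without the restriction on the class of~$B$.
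\end{theorem}

Take $D=S$. Whether a subgroup of $S$ belongs to one of these families
depends only on its isomorphism type, so $\Aut(P)$ permutes $\A|P$ for
every $P\leq S$. Thus invariance holds and $\IA$ is characteristic
in~$S$. The two theorems and Lemma~\ref{LemZJ} now give:

\begin{corollary}[ZJ Theorem]
\label{CorZJ}
If $p$ is odd and $G$ satisfies \textup{(a)--(c)}, then
\[
ZJ_o(S),\quad \Omega ZJ_e(S)=\Omega ZJ_r(S),\quad
ZJ_\lex(S),\quad ZJ_\olex(S),\quad I_{O,E,\zeta}(S)
\]
are characteristic subgroups of $G$.\qed
\end{corollary}

\section{Background and Notation}
\label{SecBackground}

\noindent
As in \cite{Gorenstein}, $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and
$[x,y,z]=[[x,y],z]$. The derived group of $B$ is $B'$, and the normal
closure of $X$ in $G$ is $\gend{X^G}$. For an abelian $p$-group $A$ we
put $\Omega_i(A)=\{a\in A:a^{p^i}=1\}$ and $\Omega=\Omega_1$. The rank
of $A$ is $\log_p\omega_1(A)$. We shorten $Z(J_o(S))$ to $ZJ_o(S)$, and
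so on.

For a normal $p$-subgroup $B$ of $G$, define $O_p(G\actson B)\normal G$
by
\[
O_p(G\actson B)/C_G(B)=O_p\bigl(G/C_G(B)\bigr).
\]
The action on $B$ is \emph{$p$-stable} if this group contains every
$x\in G$ with $[B,x,x]=1$. An abelian group $A$ normalized by $B$ has
$[B,A,A]\leq[A,A]=1$. So under hypothesis (c),
\begin{equation}
\label{EqStable}
\text{every abelian $A\leq G$ normalized by $B$ lies in
$O_p(G\actson B)$.}
\end{equation}

In a group of class at most $2$, the commutator $[u,v]$ is
multiplicative in each variable, and
\begin{equation}
\label{EqPower}
(uv)^q=u^qv^q[v,u]^{q(q-1)/2}.
\end{equation}

The following standard lemma serves only to give the groups $\IA$
their familiar names in Corollary~\ref{CorZJ}.

\begin{lemma}
\label{LemZJ}
We have $I_*(S)=ZJ_*(S)$ for $*=o,\lex,\olex$. Also
$\Omega ZJ_e(S)=I_e(S)=I_r(S)=\Omega ZJ_r(S)$.
\end{lemma}

\begin{proof}
Always $\IA\leq Z(\JA)$. Each $A\in\A_r(S)$ contains
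$\Omega(A)\in\A_e(S)\subseteq\A_r(S)$, so $I_r(S)=I_e(S)$, which is
elementary abelian. For the reverse inclusions, suppose $z\in Z(\JA)$
lies outside some $A\in\A$. The abelian group $\gend{A,z}$ has larger
order and larger $\omega$ than~$A$, which is impossible for
$o,\lex,\olex$. If $z^p=1$ it also has larger rank, which is
impossible for $e$ and~$r$.
\end{proof}

\section{Replacement}
\label{SecReplacement}

\begin{theorem}[Replacement]
\label{ThmReplacement}
Let $S$ be a $p$-group with $p$ odd, and let $B\normal S$. Let
$A\leq S$ be an abelian group that contains $B'$ and is not normalized
by~$B$. Then for some $b\in B$ there is an abelian group
$A^*\leq\gend{A,A^b}$ such that
\begin{enumerate}
\item[(i)] $|A^*|=|A|$;
\item[(ii)] $A\cap B<A^*\cap B<B$;
\item[(iii)] $\omega_i(A^*)\geq\omega_i(A)$ for all $i\geq1$.
\end{enumerate}
\end{theorem}

\noindent
Replacement is due to Thompson \cite{Thompson} for abelian $B$, and to
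Glauberman \cite[Theorem~4.1]{Glauberman} for $B$ of class~$2$. The
idea of working inside $AA^b$ is from Isaacs \cite{Isaacs}. The group
$A^*$ below is the one used by K{\i}zmaz \cite{Kizmaz} and Allcock
\cite{Allcock}, who also use \eqref{EqPower} to control element
orders. Allcock credits the removal of the class restriction to course
notes of Gagola, which draw on unpublished work of Isaacs, Passman and
Goldschmidt.

The difficulty has been to show that $A^*$ is abelian. K{\i}zmaz,
following Glauberman, uses the Hall--Witt identity to convert
$[[b,x],[b,y]]$ into $[[b,x,y],b]$, and then proves the latter
symmetric in $x,y\in A$ \cite[Lemma~2.1]{Kizmaz}. Allcock reaches the
same symmetry through the three subgroups lemma and several commutator
expansions \cite[Lemma~3.2]{Allcock}. We use instead the fact that
$A^{b^{-1}}$ is abelian, as well as~$A^b$. I have not seen this
argument elsewhere, though I have not compared it with the unpublished
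accounts.

\begin{proof}
Put $N=N_S(A)$. It is a proper subgroup of the $p$-group $NB$, so it is
proper in its normalizer there. Hence some $b\in B\setminus N$
normalizes~$N$. Then $A$ and $A^b$ are distinct abelian normal
subgroups of~$N$. Put $H=AA^b$ and $Z=A\cap A^b$, so that
$H'\leq Z\leq Z(H)$. Since $A\cap B$ contains $B'$, it is normalized
by~$b$. Therefore
\begin{equation}
\label{EqMeet}
B'\leq A\cap B=A^b\cap B\leq Z.
\end{equation}

For $a\in A$ write $\dot a=a^{-1}a^b\in H\cap B$. As $H/Z$ is abelian,
$\delta\colon a\mapsto\dot aZ$ is a homomorphism $A\to H/Z$. Its kernel
is $Z$, because by \eqref{EqMeet}
\[
\dot a\in Z\iff\dot a\in A^b\iff a\in A^b.
\]
Define $A^*$ by $A^*/Z=\delta(A)$. Then (i) holds. So does (ii): the
group $A^*\cap B$ contains $A\cap B\leq Z$, contains $\dot a\notin Z$
for any $a\in A\setminus Z$, and misses $b$ because $A^*\leq N$.

Next we show that $A^*$ is abelian. For $a\in A$ we have
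\[
a^b=a\dot a
\qquad\text{and}\qquad
a^{b^{-1}}=a\,(\dot a^{-1})^{b^{-1}}\in a\dot a^{-1}B',
\]
the last because $\dot a$ and $b$ lie in $B$. By \eqref{EqMeet}, $B'$
is a central subgroup of~$H$. Given $x,y\in A$, conjugate the relation
$[x,y]=1$ by $b$ and by $b^{-1}$, and expand bilinearly in~$H$:
\begin{align}
1&=[x\dot x,\,y\dot y]
  =[x,\dot y]\,[\dot x,y]\,[\dot x,\dot y],
  \label{EqPlus}\\
1&=[x\dot x^{-1},\,y\dot y^{-1}]
  =[x,\dot y]^{-1}[\dot x,y]^{-1}[\dot x,\dot y].
  \label{EqMinus}
\end{align}
Their product is $1=[\dot x,\dot y]^2$. As $p$ is odd, $\dot x$ and
$\dot y$ commute. These elements and the central subgroup $Z$ generate
$A^*$, so $A^*$ is abelian.

For (iii), let $q=p^i$ and $a\in\Omega_i(A)$. Since $q$ is odd,
\eqref{EqPower} gives
\[
\dot a^{\,q}=a^{-q}(a^q)^b\,[a^b,a^{-q}]^{(q-1)/2}=1.
\]
So the image of $\Omega_i(A^*)$ in $H/Z$ contains
$\delta(\Omega_i(A))\cong\Omega_i(A)/\Omega_i(Z)$. That image is
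isomorphic to $\Omega_i(A^*)/\Omega_i(Z)$, and (iii) follows.
\end{proof}

One can read \eqref{EqPlus} and \eqref{EqMinus} as extracting the
leading coefficient of $t\mapsto[x^{b^t},y^{b^t}]$, a quadratic
polynomial that vanishes identically. Thus $A^*$ is a kind of limit of
the groups $A^{b^t}$. The view of replacement as a limiting process
goes back at least to Alperin and Glauberman~\cite{AG}.

\begin{proof}[Proof of Theorem~\ref{ThmFamilies}]
Let $\A$ be one of the families and let $B\normal S$. Among the
$A\in\A$ with $B'\leq A$ and $B\not\leq A$, assumed to exist, take one
with $|A\cap B|$ largest. Suppose $B$ does not normalize it, and let
$A^*\leq\gend{A,A^b}\leq D$ be as in Theorem~\ref{ThmReplacement}. By
(i) and (iii), passing from $A$ to $A^*$ preserves the order and does
not lower the rank or~$\omega$. It does not raise the exponent either,
since $\omega_i(A)=|A|$ implies $\omega_i(A^*)=|A^*|$. So $A^*\in\A$ in
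all six cases, and (ii) contradicts the choice of~$A$.
\end{proof}

\section{Proof of the Axiomatic ZJ Theorem}
\label{SecZJ}

\begin{proof}[Proof of Theorem~\ref{ThmZJ}]
Put $I=\IA$. It is abelian, and is normal in $S$ by invariance for
$P=S$. By \eqref{EqStable} it lies in $O_p(G\actson O_p(G))$, which is
$O_p(G)$ by~(b).

Suppose $I$ is not normal in $G$. Choose $X\leq I$ minimal subject to
\[
X\normal S\qquad\text{and}\qquad B:=\gend{X^G}\not\leq I.
\]
Then $B\leq O_p(G)\leq S$, so $[X,B]$ is normal in $S$ and, by
nilpotence, proper in~$X$. Minimality gives
\[
B'=[\gend{X^G},B]=\gend{[X,B]^G}\leq I.
\]
Hence the normal subgroup $C_G(B')$ contains $X$, and so contains~$B$.
Thus $B$ has class at most~$2$. As $B'\leq I$ and $B\not\leq I$,
replacement yields $A\in\A$ that is normalized by $B$ and does not
contain~$B$.

By \eqref{EqStable}, $A$ lies in $P:=S\cap O_p(G\actson B)\normal S$.
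This is a Sylow subgroup of $O_p(G\actson B)=C_G(B)P$, so
$G=C_G(B)N_G(P)$ by the Frattini argument. Since $A\in\A|P$, we have
$X\leq I\leq\IAP\leq A$. Invariance now gives the contradiction
\[
B=\gend{X^{N_G(P)}}\leq\IAP\leq A.
\]

So $I\normal G$. By Sylow's theorem, any automorphism of $G$ is the
product of one preserving $S$ and an inner one. If $I$ is
characteristic in $S$, both factors preserve~$I$.
\end{proof}

Reducing to class $2$ by a minimal choice is Glauberman's idea. His
argument minimizes a normal subgroup of $G$, and must then show that it
is the normal closure of its intersection with $ZJ_o(S)$; see the
version in \cite[\S3]{Kizmaz}. Allcock, following Stellmacher, instead
enlarges a normal subgroup $W$ of $G$ inside $I$ step by step, using
the fixed points of $S$ on $I/W$. Minimizing $X$ avoids both devices.
The uses of $p$-stability and of the Frattini argument are the same as
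in \cite[\S4]{Allcock}.

\section{Etc}
\label{SecEtc}

\noindent
Nothing above depends on this section. Allcock's replacement theorem
\cite[Theorem~3.1]{Allcock} has a few further conclusions, and they can
be read off from our proof. That proof applies to any
$b\in B\setminus N$ normalizing~$N$, and produces $A^*=Z[A,b]$.

First, normalizers grow. An element of $H$ has the form
$xy^b=xy\dot y$ with $x,y\in A$, and if it lies in $B$ then
$xy\in A\cap B\leq Z$. So $A^*=Z(H\cap B)$, which is normalized by~$N$.
It is normalized by $b$ too, since $z^b=z\dot z$ for $z\in Z$ and
$\dot a^b\in\dot aB'$ for $a\in A$. Hence
$N_S(A^*)\geq\gend{N,b}>N$. As $A,A^*\leq N$, each of them normalizes
the other. Second, if $p=2$ and $B$ is abelian, then the elements
$\dot a$ commute automatically, and everything except (iii) goes
through unchanged.

Finally, one might hope to prove Theorem~\ref{ThmZJ} assuming
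replacement only for abelian~$B$, which would make \eqref{EqPlus} and
\eqref{EqMinus} unnecessary. This is impossible.

\begin{example}[Abelian replacement is not enough]
Let $p\geq5$ and let $V$ be the space of binary cubic forms over
$\mathbb{F}_p$. The group $L=\mathrm{SL}_2(p)$ acts faithfully and
irreducibly on $V$, preserving a symplectic form~$f$, and its elements
of order $p$ act with a single Jordan block. Let
$Q=V\times\mathbb{F}_p$ with product
$(v,s)(w,t)=(v+w,\,s+t+f(v,w))$. Put $G=Q\rtimes L$ and $S=Q\gend{u}$,
where $u\in L$ has order~$p$. The normal $p$-subgroups of $G$ are $Q$,
the central subgroup $Z(Q)$, and~$1$. Every $x\in G$ with $[Q,x,x]=1$
lies in~$Q$. So (a)--(c) hold.

Let $Q_k\leq Q$ be the preimage of the unique $u$-invariant subspace of
$V$ of dimension~$k$. Let $\A$ consist of the $S$-conjugates of the
abelian group $Q_1\gend{u}$. This family is preserved by
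$N_G(S)=QN_L(\gend{u})$. If $P\normal S$ contains one member, then it
contains them all and $PQ=S$, whence $N_G(P)\leq N_G(S)$. So invariance
holds. An abelian $B\normal S$ has $[Q,B,B]=1$, so it lies in~$Q$. Its
image in $V$ is $u$-invariant and totally isotropic, so $B\leq Q_2$.
Then $[B,S]\leq Q_1$, and $B$ normalizes every member of~$\A$.
Nevertheless $\IA\cap Q=Q_1$ is not normal in $G$, so neither is~$\IA$.
\end{example}

\end{document}
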